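\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sect}[1]{\vspace{0.4cm}{\large\bf #1}~~}

\begin{document}

\title{\Large\bf All Linear Sum Rules of Neutrino Masses and CP Violation\\
in Matter for Four or More Flavors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear relations between the Jarlskog invariants in matter and
those in vacuum whose coefficients depend only on the neutrino masses, the
effective masses and the matter potentials. For $N\geq4$ flavors, two families
of sum rules add $2(N-2)$ relations to the $(N-1)(N-2)/2$ known generalizations
of the Naumov identity. We prove that this list, supplemented by a cofactor
identity for potentials of rank one or two, is complete for every non-universal
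diagonal potential and almost every vacuum Hamiltonian. Four neutrinos have
exactly seven such sum rules. The known sum rules of neutrino masses are shown
to be complete as well. It follows that, with one sterile neutrino, just one
combination of the T-violating asymmetries in terrestrial matter is linear in
the vacuum invariants with coefficients of this kind. With two or more sterile
neutrinos there is none.
\end{abstract}

\noindent PACS number(s): 14.60.Pq, 14.60.St, 11.30.Er

\sect{1}
Long-baseline experiments look for leptonic CP violation with neutrinos that
have traveled through the earth. They are therefore sensitive to the effective
masses and mixing parameters in matter \cite{MSW}, which have to be related to
the fundamental ones. For three flavors the Jarlskog invariant \cite{Jarlskog}
obeys the Naumov--Harrison--Scott relation \cite{NHS},
$\tilde J\tilde\Delta_{21}\tilde\Delta_{31}\tilde\Delta_{32}
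=J\Delta_{21}\Delta_{31}\Delta_{32}$, where $\Delta_{ij}=m_i^2-m_j^2$ and a
tilde refers to matter. This relation is useful because it is linear in the
CP-violating quantities and contains no other mixing parameter. If a light
sterile neutrino exists, there are nine Jarlskog invariants, and one would like
to know how many relations of this kind they satisfy.

Xing \cite{Xing} obtained four-neutrino sum rules of masses and of CP violation
from the commutator of lepton mass matrices. His CP sum rules involve the
moduli of the mixing matrix elements, both in matter and in vacuum. Higher mass
sum rules and exact formulas for the effective mixing matrix were given in
Refs.~\cite{KTY,Zhang}. The closest result to ours is due to Abdullahi and Parke
\cite{AP}, who found $(N-1)(N-2)/2$ independent CP sum rules without moduli for
$N$ flavors. More recently Wang and Zhou \cite{WZ} constructed eleven
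independent matter invariants for four flavors and excluded monomial ones for a
generic sterile potential, and Lu \cite{Lu} determined the ring of polynomial
matter invariants for arbitrary diagonal potentials. The generators of that ring
are built from entries of the Hamiltonian, and do not show which relations can
be written with masses and Jarlskog invariants alone.

The purpose of this paper is to find all such relations. We first show that the
known linear sum rules of neutrino masses cannot be extended. We then derive two
further families of CP sum rules, state the exact number of independent rules
for any $N\geq4$ and any diagonal potential, and apply the result to T
violation. The proof of completeness comes last.

\sect{2}
Let $N\geq4$. Greek indices label flavors, and $i,j,\ldots=0,\ldots,N-1$ label
mass eigenstates. In the basis where the charged lepton mass matrix is diagonal,
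the Hamiltonians in vacuum and in matter, multiplied by $2E$, are
\begin{equation}
H=\sum_i\lambda_iP_i\,,\qquad
\tilde H=H+A=\sum_i\tilde\lambda_i\tilde P_i\,,
\end{equation}
where $\lambda_i=m_i^2$ and $(P_i)_{\alpha\beta}=V_{\alpha i}V^*_{\beta i}$, and
similarly in matter. Both spectra are taken to be nondegenerate. The potential
$A={\rm Diag}\{A_\alpha\}$ is any real diagonal matrix that is not a multiple of
the identity. In ordinary matter $A_e=2\sqrt2\,G_{\rm F}N_eE$,
$A_\mu=A_\tau=0$, and $A_s=\sqrt2\,G_{\rm F}N_nE$ for each sterile flavor. As in
Ref.~\cite{Lu} we use the effective rank
\begin{equation}
r=\min_c\,{\rm rank}\,(A-c\mathbf 1)\,.
\end{equation}
For the earth, $r=2$ with one sterile neutrino and $r=3$ with several.

By a \emph{linear sum rule} for a set of mixing quantities we mean a homogeneous
linear relation between their values in matter and in vacuum, valid for all
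Hermitian $H$ that share the two spectra $\{\lambda_i\}$ and
$\{\tilde\lambda_i\}$. Its coefficients may thus be arbitrary functions of
$\lambda_i$, $\tilde\lambda_i$ and $A_\alpha$. The linear relations due to
unitarity alone are not counted. When we give the number of independent rules,
$A$ is fixed and the spectra are those of almost every $H$, in the sense of
Lebesgue measure.

The following observation will be used to bound this number. Let $I_k$ and $O_m$
be polynomials in several complex variables, and call a point regular if the
differentials $dI_k$ are independent there. Let $\nu$ be the number of
independent constant linear relations obeyed by the $O_m$ near that point on the
level set of the $I_k$. In local coordinates that include the $I_k$, these
relations are the null vectors of the matrix formed by the $O_m$ and all their
derivatives along the level set. The minors of this matrix are analytic, and the
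set of regular points is connected. Hence $\nu$ takes its minimum outside a
proper analytic subset. In our problem the variables are the entries of $H$, and
the $I_k$ are $\Tr H^k$ ($1\leq k\leq N$) and $\Tr\tilde H^k$ ($2\leq k\leq N$).
The Hermitian matrices are a real form of the complex ones, and the $I_k$ are
real on them. A relation on a Hermitian level set therefore continues
analytically to the complex level set near any regular point, and a proper
analytic subset meets the Hermitian matrices in a set of measure zero. So
\emph{an upper bound on $\nu$ at one regular complex point bounds the number of
sum rules for almost every Hermitian $H$.}

Consider first the quantities $V_{\alpha i}V^*_{\beta i}$ in a fixed channel
$\alpha\neq\beta$. Since
$(H^p)_{\alpha\beta}=\sum_i\lambda_i^pV_{\alpha i}V^*_{\beta i}$, the identities
\begin{equation}\label{mass}
\tilde H_{\alpha\beta}=H_{\alpha\beta}\,,\qquad
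(\tilde H^2)_{\alpha\beta}=(H^2)_{\alpha\beta}+(A_\alpha+A_\beta)H_{\alpha\beta}
\end{equation}
are linear sum rules \cite{Xing,Zhang}. More is true if all flavors other than
$\alpha$ and $\beta$ have a common potential. We call such a channel
\emph{special}, and subtract the common potential from $A$ and from the
$\tilde\lambda_i$. The $(\alpha,\beta)$ entry of the adjugate of a matrix
involves neither its $(\alpha,\alpha)$ nor its $(\beta,\beta)$ entry. In a special
channel it is therefore the same for $x-H$ and $x-\tilde H$, as one sees in the
formulas of Ref.~\cite{AP}. Setting $x=\tilde\lambda_i$ gives
\begin{equation}\label{cof}
(\tilde P_i)_{\alpha\beta}=\sum_kL_{ik}(P_k)_{\alpha\beta}\,,\qquad
L_{ik}=\frac{\prod_{l\neq k}(\tilde\lambda_i-\lambda_l)}
{\prod_{j\neq i}(\tilde\lambda_i-\tilde\lambda_j)}\,,
\end{equation}
which fixes every $\tilde V_{\alpha i}\tilde V^*_{\beta i}$ in that channel.
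Special channels exist only for $r\leq2$.

\emph{In a channel that is not special, the two rules in Eq.~(\ref{mass}) are the
only linear sum rules of neutrino masses.} To see this, write a rule as
$\tilde\varphi(\tilde H)_{\alpha\beta}=\varphi(H)_{\alpha\beta}$, where the
polynomials have degree below $N$ and no constant term. Put $\alpha$ first and
$\beta$ last, and take $H$ upper triangular with diagonal entries $d_\gamma$.
Choose the $d_\gamma$ distinct, and likewise the
$\tilde d_\gamma=d_\gamma+A_\gamma$. All matrices of this form lie on one level
set. The entry $\varphi(H)_{\alpha\beta}$ is a sum over increasing paths from
$\alpha$ to $\beta$, each product of entries being weighted by the divided
difference of $\varphi$ at the $d$'s along the path \cite{Higham}. Paths of two
steps show that $F_\gamma\equiv\varphi[d_\alpha,d_\gamma,d_\beta]$ equals its
counterpart in matter. Paths of three steps then give
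\begin{equation}\label{FF}
(F_\gamma-F_\delta)\left(\frac1{d_\gamma-d_\delta}
-\frac1{\tilde d_\gamma-\tilde d_\delta}\right)=0\,.
\end{equation}
Thus $F_\gamma=F_\delta$ whenever $A_\gamma\neq A_\delta$, and all $N-2$ numbers
$F_\gamma$ coincide. The polynomial $\varphi[d_\alpha,x,d_\beta]$, of degree at
most $N-3$, is then constant. So $\varphi$ and $\tilde\varphi$ are at most
quadratic, and the paths of one and two steps fix $\tilde\varphi$ in terms of
$\varphi$. This gives $\nu\leq2$.

We must still find a regular point among these triangular matrices. A dependence
among the $dI_k$ is a matrix identity $\psi(H)=\tilde\psi(\tilde H)$ with
nonconstant polynomials of degree below $N$. Its diagonal reads
$\psi(d_\gamma)=\tilde\psi(\tilde d_\gamma)\equiv F_\gamma$. Let all entries of
$H$ above the diagonal equal $\epsilon$. The remaining equations, divided by
$\epsilon$, tend to Eq.~(\ref{FF}) as $\epsilon\to0$. For small $\epsilon\neq0$
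they therefore have only constant solutions, and the point is regular.

\sect{3}
We now turn to the rephasing invariants
$J^{ij}_{\alpha\beta}=\Imag(V_{\alpha i}V_{\beta j}V^*_{\alpha j}V^*_{\beta i})$.
They are antisymmetric in each pair of indices and sum to zero over any one
index. This leaves $D^2$ of them, where $D=(N-1)(N-2)/2$. By the Vandermonde
determinant they are equivalent to the moments
\begin{equation}
T^{pq}_{\alpha\beta}\equiv\sum_{i,j}\lambda_i^p\lambda_j^qJ^{ij}_{\alpha\beta}
=\frac1{2i}\left[(H^p)_{\alpha\beta}(H^q)_{\beta\alpha}
-(H^q)_{\alpha\beta}(H^p)_{\beta\alpha}\right]
\end{equation}
with $1\leq p<q\leq N-1$. The combinations that matter here are
\begin{equation}\label{S}
S^{(n)}_{\alpha\beta}\equiv\sum_{i<j}m_i^2m_j^2\,(m_j^2-m_i^2)\,
(m_i^2+m_j^2)^n\,J^{ij}_{\alpha\beta}\,,\qquad n=0,1,2\,,
\end{equation}
that is, $S^{(0)}=T^{12}$, $S^{(1)}=T^{13}$ and $S^{(2)}=T^{14}+T^{23}$.

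The totally antisymmetric quantities
$t_{\alpha\beta\gamma}=\Imag(H_{\alpha\beta}H_{\beta\gamma}H_{\gamma\alpha})$ are
unaffected by matter. This is the content of the CP sum rules of
Ref.~\cite{Xing}. Since $S^{(0)}_{\alpha\beta}=\sum_\gamma t_{\alpha\beta\gamma}$,
one recovers the $D$ identities of Abdullahi and Parke,
\begin{equation}\label{R0}
\tilde S^{(0)}_{\alpha\beta}=S^{(0)}_{\alpha\beta}\,.
\end{equation}
They are also the only CP-odd relations that result from multiplying the rules
in Eq.~(\ref{mass}) by their complex conjugates. Further sum rules nevertheless
appear when different channels are added, with the potentials as weights.

In $(\tilde H^3)_{\beta\alpha}$ with $\alpha\neq\beta$, the terms of second or
higher order in $A$ are real multiples of $H_{\beta\alpha}$. They drop out of
$\tilde S^{(1)}$, which is therefore of first degree in $A$:
\begin{equation}\label{R1def}
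R^{(1)}_{\alpha\beta}\equiv\tilde S^{(1)}_{\alpha\beta}-S^{(1)}_{\alpha\beta}
-(A_\alpha+A_\beta)S^{(0)}_{\alpha\beta}
=\sum_\gamma A_\gamma t_{\alpha\beta\gamma}\,.
\end{equation}
By the antisymmetry of $t_{\alpha\beta\gamma}$, the right-hand side vanishes
when it is multiplied by $A_\beta$ and summed over $\beta$.

For the next moment we use
$\sum_\beta A_\beta S^{(2)}_{\alpha\beta}=\Imag(HAH^4+H^2AH^3)_{\alpha\alpha}$.
Let $H$ depend on a parameter $\rho$, with $dH/d\rho=A$. Then
\begin{align}
\frac{d}{d\rho}\left(HAH^4+H^2AH^3\right)
={}&2HA^2H^3+\{A,HAH^3\}+\left(A^2H^4+H^2AH^2A\right)\nonumber\\
&+\left(HAHAH^2+H^2AHAH+HAH^2AH+H^2A^2H^2\right).
\end{align}
The first bracket has a real diagonal, and the second is Hermitian. Hence
\begin{equation}
\frac{d}{d\rho}\sum_\beta A_\beta S^{(2)}_{\alpha\beta}
=2\sum_\beta A_\beta(A_\alpha+A_\beta)S^{(1)}_{\alpha\beta}\,.
\end{equation}
The right-hand side is of first degree in $\rho$, so its integral from $0$ to
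$1$ is the mean of its values in vacuum and in matter. With
\begin{equation}
R^{(2)}_{\alpha\beta}\equiv\tilde S^{(2)}_{\alpha\beta}-S^{(2)}_{\alpha\beta}
-(A_\alpha+A_\beta)\left(\tilde S^{(1)}_{\alpha\beta}+S^{(1)}_{\alpha\beta}\right),
\end{equation}
we have obtained two families of linear sum rules, exact for every $H$ and every
flavor $\alpha$:
\begin{equation}\label{new}
\boxed{\;\sum_\beta A_\beta R^{(1)}_{\alpha\beta}=0\,,\qquad
\sum_\beta A_\beta R^{(2)}_{\alpha\beta}=0\,.\;}
\end{equation}
In a special channel, Eq.~(\ref{cof}) gives in addition
\begin{equation}\label{cofJ}
\tilde J^{ij}_{\alpha\beta}=\sum_{k,l}L_{ik}L_{jl}J^{kl}_{\alpha\beta}\,.
\end{equation}
The absolute mass scale is not needed in these rules, because $m_0^2$ may be
subtracted from both spectra. The rules for antineutrinos follow from
$V\to V^*$ and $A\to-A$. Our main result is that there are no others.

\medskip\noindent
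\textbf{Theorem.} \emph{Let $N\geq4$, and let $A$ be a real diagonal potential
of effective rank $r\geq1$. For almost every $H$, every linear sum rule of the
Jarlskog invariants is a linear combination of Eqs.~(\ref{R0}), (\ref{new}) and
(\ref{cofJ}). The number of independent rules is}
\begin{equation}\label{count}
{\cal N}=\begin{cases}
(N-2)(N+3)/2\,, & r\geq3\,,\\
N^2-N-5\,, & r=2\,,\\
(N-2)(N^2-2N-1)/2\,, & r=1\,.
\end{cases}
\end{equation}
\emph{In particular, ${\cal N}=7$ for $N=4$, whatever the potential.}
\medskip

Let us check that our list contains this many independent rules. A combination
$\sum f^{ij}_{\alpha\beta}J^{ij}_{\alpha\beta}$, with $f$ antisymmetric in both
pairs of indices, is specified modulo unitarity by the values
\begin{equation}
f(z,z';\zeta,\zeta')=\sum f^{ij}_{\alpha\beta}\,z_\alpha z'_\beta\,\zeta_i\zeta'_j
\end{equation}
on the space ${\cal Z}_0$ of vectors whose components add up to zero. We write
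$(a\wedge b)_{ij}=a_ib_j-a_jb_i$. The mass weights in $\tilde S^{(n)}$ are the
alternating forms
\begin{equation}
s_0=\tilde\lambda\wedge\tilde\lambda^2,\qquad
s_1=\tilde\lambda\wedge\tilde\lambda^3,\qquad
s_2=\tilde\lambda\wedge\tilde\lambda^4+\tilde\lambda^2\wedge\tilde\lambda^3 .
\end{equation}
They are independent on ${\cal Z}_0$, because
$1,\tilde\lambda,\tilde\lambda^2,\tilde\lambda^3$ are independent vectors. The
coefficient of $\tilde J$ in Eq.~(\ref{R0}) is $c\otimes s_0$, with an arbitrary
flavor form $c$. In Eq.~(\ref{new}), contracted with a vector $u_\alpha$, the
coefficients are
\begin{equation}\label{lhs}
(u\wedge A)\otimes s_1\,,\qquad
(u\wedge A)\otimes s_2-\left[(Au)\wedge A+u\wedge A^2\right]\otimes s_1\,.
\end{equation}
The forms $u\wedge A$ fill a space of dimension $N-2$, so we have $D+2(N-2)$
independent rules. For $r=2$ a special channel adds the $D-3$ mass weights not
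spanned by the $s_n$. For $r=1$ there are $N-2$ independent special channels
with $D$ rules each, and Eq.~(\ref{R0}) adds $\binom{N-2}2$ more. These are the
numbers in Eq.~(\ref{count}).

In the scheme $(\nu_s,\nu_e,\nu_\mu,\nu_\tau)$ with $A_sA_e\neq0$, the seven rules
are the three in Eq.~(\ref{R0}) together with
\begin{equation}\label{four}
R^{(n)}_{se}=0\,,\qquad A_sR^{(n)}_{\mu s}+A_eR^{(n)}_{\mu e}=0
\qquad(n=1,2)\,.
\end{equation}
The two rules in the $se$ channel also follow from the adjugate formula of
Ref.~\cite{AP}. The other two are, to our knowledge, new. With two sterile
neutrinos in the earth the number of rules rises from six to twelve, and with
three from ten to eighteen. No channel is special in these cases, so none of the
added rules comes from Eq.~(\ref{cofJ}).

The theorem also shows that the moduli in the CP sum rules of Ref.~\cite{Xing}
cannot be eliminated. For $N=4$, suppose that one $t_{\alpha\beta\gamma}$ were a
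combination of the $J$'s with coefficients depending only on masses and
potentials. Since
$S^{(0)}_{\alpha\beta}=t_{\alpha\beta\gamma}+t_{\alpha\beta\delta}$, the same
would hold for all four, and Eq.~(\ref{R1def}) would give an eighth rule.

Finally, consider the T-violating asymmetries at constant density. In the
convention of Ref.~\cite{Xing} they are
\begin{equation}
\Delta\tilde P_{\alpha\beta}=4\sum_{i<j}\tilde J^{ij}_{\alpha\beta}
\sin\frac{(\tilde\lambda_j-\tilde\lambda_i)L}{2E}\,.
\end{equation}
For almost every $H$ the sines are independent functions of the baseline $L$. A
combination $\sum c_{\alpha\beta}\Delta\tilde P_{\alpha\beta}$ is thus linear in
the vacuum $J$'s for all $L$, with coefficients free of mixing parameters,
exactly when $c\otimes s$ is the coefficient of $\tilde J$ in a sum rule for
every mass weight $s$. For $r\geq3$ this forces $c=0$, since only three of the
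$D\geq6$ weights occur. For four neutrinos with $A_s$, $A_e$ and $0$ distinct,
Eq.~(\ref{lhs}) requires $c=u\wedge A$ when $s=s_1$. When $s=s_2$ it further
requires $u\wedge A^2$ to be of the form $u'\wedge A$ on ${\cal Z}_0$. Then $u$
is a combination of $1$, $A$ and $A^2$, and $c\propto A\wedge A^2$, which is the
$se$ channel. Therefore \emph{in terrestrial matter the combination}
\begin{equation}
\Delta\tilde P_{e\mu}-\Delta\tilde P_{\tau e}=\Delta\tilde P_{se}
=4\sum_{i<j}\sum_{k,l}L_{ik}L_{jl}J^{kl}_{se}
\sin\frac{(\tilde\lambda_j-\tilde\lambda_i)L}{2E}
\end{equation}
\emph{is, up to a factor, the only four-neutrino T asymmetry that admits a
formula of the Naumov type.} In particular, $\Delta\tilde P_{e\mu}$ alone admits
none.

\sect{4}
It remains to prove that the number of rules does not exceed ${\cal N}$. The
idea is to continue a sum rule to complex mixing matrices and evaluate it in
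limits where the projectors reduce to $2\times2$ matrices. Steps (a)--(f) treat
$r\geq2$, and step (g) treats $r=1$. We often use the fact that an alternating
form vanishes if its null space has codimension at most one.

\medskip\noindent\emph{(a) Reduction to a weak potential.}
Replace $A$ by $\rho A$, and apply the observation of Sec.~2 in the variables
$(H,\rho)$. For the $I_k$ take $\rho$, $\Tr H^k$ and, for $k\geq2$,
$(\Tr\tilde H^k-\Tr H^k)/\rho$. For the $O_m$ take the $D^2$ independent moments
$T$ and the corresponding $(\tilde T-T)/\rho$. All of these are homogeneous
polynomials. A bound at a regular point with $\rho=0$ therefore holds at some
regular point with $\rho\neq0$ and, after rescaling, at one with $\rho=1$.

Let a dot denote $d/d\rho$ at $\rho=0$. We write
$H=V\,{\rm Diag}\{\lambda_i\}V^{-1}$ with complex $V$, and put $B=V^{-1}AV$.
First-order perturbation theory, which also underlies the differential equations
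of Refs.~\cite{RGE,WZ}, gives
\begin{equation}\label{pert}
\dot\lambda_i=B_{ii}\,,\qquad
\dot P_i=\sum_{k\neq i}\frac{P_iAP_k+P_kAP_i}{\lambda_i-\lambda_k}\,.
\end{equation}
On a level set the $\lambda_i$ and $\dot\lambda_i$ are fixed, so $(T,\dot T)$ and
$(J,\dot J)$ are related by a constant invertible map. A linear relation among
them reads
\begin{equation}\label{inf}
2\langle f;\dot P,P\rangle+\langle f';P,P\rangle=0\,,\qquad
\langle f;P,Q\rangle\equiv\sum f^{ij}_{\alpha\beta}
(P_i)_{\alpha\beta}(Q_j)_{\beta\alpha}\,.
\end{equation}
We bound the dimension of the space of such pairs $(f,f')$ at a generic
Hermitian base point, where all off-diagonal entries of $B$ are nonzero.

Let $\ee_i$ and $\ee_\alpha$ be unit column vectors. For any invertible $V$ with
$B_{1j}\neq0$ for all $j\neq1$, define
\begin{equation}\label{K}
K=\mathbf 1+\sum_{j\neq1}\tau_j\,\ee_j\ee_1^T\,,\qquad
\tau_j=\frac{B_{jj}-\dot\lambda_j}{B_{1j}}\,,
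\end{equation}
where the $\dot\lambda_j$ have their values at the base point. For $j\neq1$ one
has $(K^{-1}BK)_{jj}=B_{jj}-\tau_jB_{1j}$. This shows that the $B_{jj}$ can be
varied freely subject to their fixed sum, so the base point is regular. It also
shows that $VK$ lies on the level set of the base point. Eq.~(\ref{inf}),
evaluated at $VK$, is rational in $V$ and holds near the base point. It
therefore holds for all these $V$. The same is true after any relabeling of the
mass eigenstates.

\medskip\noindent\emph{(b) A singular limit.}
Suppose that the $N\times2$ matrix $X$, the $2\times N$ matrix $\Theta$ and the
row vector $y$ satisfy
\begin{equation}\label{flav}
\Theta X=0\,,\qquad\Theta AX=\mathbf 1_2\,,\qquad yX=yAX=0\,.
\end{equation}
For $0<\epsilon<1$, let $\Xi$ be the $2\times N$ matrix with columns $\xi_i$, and
$\eta$ the $N\times2$ matrix with rows $\eta_i$, where
\begin{equation}
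\begin{array}{llll}
\xi_0=(\epsilon,1)^T, & \xi_1=(0,1)^T, & \xi_2=(1,0)^T, & \xi_3=(1,\epsilon)^T,\\
\eta_0=(-1,\epsilon), & \eta_1=(1-\epsilon^2,0), & \eta_2=(0,1-\epsilon^2), &
\eta_3=(\epsilon,-1),
\end{array}
\end{equation}
and $\xi_i=\xi_0$, $\eta_i=0$ for $i\geq4$. Put $w=\ee_4-\ee_0$ if $N\geq5$, and
$w=0$ if $N=4$. Then $\Xi\eta=0$, $\Xi w=0$, $\eta_i\xi_i=0$, and
$\eta_1\xi_j\neq0$ for $j\neq1$.

Take $W=\eta\Theta+W'$, where $W'X=W'AX=0$ and $\Xi W'=0$. For generic $W'$ of
this kind, the kernel of $W$ is the image of $X$, and the image of $W$ is the
kernel of $\Xi$. In suitable bases of the flavor and mass spaces we then have
$X\Xi={\rm Diag}\{\mathbf 1_2,0\}$ and $W={\rm Diag}\{0,\mathbf 1_{N-2}\}$. The
matrix $V={\rm Diag}\{\mathbf 1_2,t\mathbf 1_{N-2}\}$ in these bases obeys
\begin{equation}
V\to X\Xi\,,\qquad tV^{-1}\to W\,,\qquad tB\to\eta\,\Xi\qquad(t\to0)\,.
\end{equation}
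The diagonal of $\eta\,\Xi$ vanishes, while the other entries of its row $1$ do
not. Thus $K\to\mathbf 1$, and the correction (\ref{K}) does not alter these
limits. In particular $tP_i$ tends to $Q_i=X\xi_i\ee_i^TW$, and $t^2\dot P_i$
tends to the matrix $\dot Q_i$ obtained by substituting $Q$ for $P$ in
Eq.~(\ref{pert}). The leading order of Eq.~(\ref{inf}) gives
\begin{equation}\label{tests}
\langle f;\dot Q,Q\rangle=0\,;\qquad\quad
\langle f';Q,Q\rangle=0\quad\text{if }f=0\,.
\end{equation}
By continuity we may now set $W'=wy$ and let $\epsilon\to0$. Define
$\zeta=\ee_1-\ee_0$, $\zeta'=\ee_2-\ee_3$ and
\begin{equation}
(a*b)_i=\sum_{k\neq i}\frac{a_ib_k+a_kb_i}{\lambda_i-\lambda_k}\,,\qquad
h=\zeta*\zeta'\,,\qquad h'=w*\zeta'\,.
\end{equation}
Using Eq.~(\ref{flav}), we find
\begin{equation}\label{Q}
Q_i=X(\pi_i\Theta+w_i\,\xi_1y)\,,\qquad
\dot Q_i=X(h_i\Theta+h'_i\,\xi_2y)\,,\qquad
\pi_i=\begin{pmatrix}0&\zeta'_i\\ \zeta_i&0\end{pmatrix}.
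\end{equation}
The vector $h$ is supported on $\{0,1,2,3\}$, and
$h_1=(\lambda_1-\lambda_2)^{-1}-(\lambda_1-\lambda_3)^{-1}\neq0$. It is
orthogonal to $1$, $\lambda$ and $\lambda^2$, because
$\sum_ih_i\varphi(\lambda_i)=\sum_{i,k}\zeta_i\zeta'_k\,\varphi[\lambda_i,\lambda_k]$.
These properties fix its direction, whatever the order of the four labels.

\medskip\noindent\emph{(c) Solutions of Eq.~(\ref{flav}).}
Let ${\cal Z}_A\subset{\cal Z}_0$ be the $(N-2)$-dimensional space defined by
$\sum_\alpha A_\alpha z_\alpha=0$. Call a pair $\{\alpha,\beta\}$ an \emph{edge}
if $A_\alpha\neq A_\beta$, and assign to it the vector
$n=(\ee_\alpha-\ee_\beta)/(A_\alpha-A_\beta)$. Since $N\geq4$ and $r\geq2$, there
exist two disjoint edges. Take any two, with vectors $n$ and $n'$. Take also
$z,z'\in{\cal Z}_A$, with $z'$ vanishing on the first edge. We choose
$y=z'^{\,T}$, and the rows of $X$ and columns of $\Theta$ as
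\begin{equation}
\begin{array}{lll}
X_\sigma=(n_\sigma,z_\sigma), & \Theta_\sigma=(1,0)^T &
\text{for $\sigma$ on the first edge},\\
X_\sigma=(0,1), & \Theta_\sigma=(z_\sigma,n'_\sigma)^T & \text{otherwise}.
\end{array}
\end{equation}
Eq.~(\ref{flav}) then holds, because
\begin{equation}
k_\sigma\equiv\Theta_\sigma X_\sigma
=\begin{pmatrix}n_\sigma&z_\sigma\\0&n'_\sigma\end{pmatrix},\qquad
y_\sigma X_\sigma=(0,z'_\sigma)\,.
\end{equation}

For $N\geq5$, as the two disjoint edges vary, the vectors $n-n'$ span at least
$N-2$ dimensions, and so do the vectors $n+n'$. Indeed, let $u$ be orthogonal to
all the differences, or to all the sums. Fix two disjoint edges and impose the
single further condition $u\cdot n=0$. Then $u\cdot n'=0$ too, so $u$ is
constant on each of the two edges and on every edge disjoint from either. Any
other flavor forms an edge with some member of each of the two. Hence $u$ is
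constant, and the orthogonal complement has dimension at most two.

For $N=4$ one vector $n-n'$ already spans a subspace of codimension one in
${\cal Z}_A$. Moreover, there are at least two ways of splitting the flavors into
two edges, say $\{\alpha,\beta\},\{\gamma,\delta\}$ and
$\{\alpha,\gamma\},\{\beta,\delta\}$. Both resulting vectors $n+n'$ have scalar
product $2$ with $A$, so they are independent unless they are equal. Equality
requires $A_\beta=A_\gamma$ and $A_\alpha=A_\delta$. We call this the paired case.

\medskip\noindent\emph{(d) The restriction of $f$ to ${\cal Z}_A$.}
With $y=0$, Eqs.~(\ref{tests}) and (\ref{Q}) give
\begin{equation}
0=\sum f^{ij}_{\alpha\beta}\,h_i\Tr(k_\alpha k_\beta\pi_j)=f(n-n',z;h,\zeta)\,.
\end{equation}
By step (c), $f(z_1,z_2;h,\zeta)=0$ for all $z_1,z_2\in{\cal Z}_A$. Consider the
form $f(z_1,z_2;\cdot,\cdot)$ on the three-dimensional space of zero-sum vectors
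supported on four mass labels. Permuting the labels shows that $h$ is a null
vector, so the form is a multiple of $\lambda\wedge\lambda^2$ there. Two
quadruples that share three labels give the same multiple, because
$\lambda\wedge\lambda^2$ does not vanish on any triple. Thus
$f(z_1,z_2;\cdot,\cdot)=c(z_1,z_2)\,\lambda\wedge\lambda^2$, with an alternating
form $c$ on ${\cal Z}_A$. This accounts for at most $\binom{N-2}2$ dimensions.

\medskip\noindent\emph{(e) The remaining part of $f$.}
If $c=0$, we may write
$f^{ij}_{\alpha\beta}=g^{ij}_\alpha A_\beta-g^{ij}_\beta A_\alpha$, and $f$ is
determined by the mass forms $g(z;\cdot,\cdot)$ with $z\in{\cal Z}_A$. For $N=4$
this allows $2D=6$ dimensions, and hence seven in all. For $N\geq5$ we use
Eq.~(\ref{tests}) with $y\neq0$. The terms containing $\Theta$ are symmetric in
$i$ and $j$ and drop out, leaving
\begin{equation}\label{third}
0=\sum g^{ij}_\alpha\left(\dot Q_iAQ_j+Q_iA\dot Q_j\right)_{\alpha\alpha}
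=g(z';h,w)+g(z';\zeta,h')\,.
\end{equation}
For $i,j\neq0$ put $b_i=(\ee_i-\ee_0)/(\lambda_i-\lambda_0)$ and
$G_{ij}=g(z';b_i,b_j)$. Since $b_i*\ee_k=(b_i-b_k)/(\lambda_i-\lambda_k)$,
Eq.~(\ref{third}) and its relabelings state that, for $i\neq j$,
\begin{equation}\label{G}
\frac{G_{ij}-G_{kj}}{\lambda_i-\lambda_k}+\frac{G_{ij}-G_{ik}}{\lambda_j-\lambda_k}
\quad\text{is independent of }k\notin\{0,i,j\}\,.
\end{equation}
These equations have at most three independent antisymmetric solutions. Suppose
that $G_{12}=G_{13}=G_{23}=0$, and let $m\geq4$. For $i,j\in\{1,2,3\}$, compare
$k=m$ with $k$ equal to the third label. This gives
$G_{im}=\kappa/(\lambda_i-\lambda_m)$, with one constant $\kappa$ for $i=1,2,3$.
For $(i,j)=(1,m)$ and $k=2,3$, the expression in Eq.~(\ref{G}) then equals
$-2\kappa/[(\lambda_1-\lambda_m)(\lambda_k-\lambda_m)]$. Hence $\kappa=0$.
Repeating the argument with the triple $\{1,2,m\}$ gives $G=0$.

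So $g(z;\cdot,\cdot)$ lies in a fixed space of dimension at most three whenever
$z$ is in the span of the vectors $z'$ allowed in step (c). To find this span,
let $u$ be orthogonal to it. Outside any edge that has a disjoint partner,
$u_\sigma$ is an affine function of $A_\sigma$. Fix disjoint edges
$\{\alpha,\beta\}$ and $\{\gamma,\delta\}$, and subtract a combination of $1$ and
$A$ so that $u$ vanishes outside $\{\alpha,\beta\}$. Let $\sigma$ be any further
flavor. If $A_\sigma\neq A_\alpha$, then $u$ is affine outside
$\{\alpha,\sigma\}$ and vanishes at $\gamma$ and $\delta$, so $u_\beta=0$.
Likewise $A_\sigma\neq A_\beta$ implies $u_\alpha=0$. At least one of these cases
occurs, so the span has codimension at most one in ${\cal Z}_A$.

The codimension can be one only if all $N-4$ further flavors share a common
potential with $\alpha$ or $\beta$ and, by symmetry, also with $\gamma$ or
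$\delta$. That means $r=2$. The possible $f$ therefore fill at most
\begin{equation}
\binom{N-2}2+3(N-2)\quad(r\geq3)\,,\qquad
\binom{N-2}2+3(N-3)+D\quad(r=2)
\end{equation}
dimensions. These numbers equal ${\cal N}$.

\medskip\noindent\emph{(f) If $f=0$, then $f'=0$.}
With $y=0$, Eq.~(\ref{tests}) reads
$\sum f'^{\,ij}_{\alpha\beta}\Tr(k_\alpha\pi_ik_\beta\pi_j)=0$. Split each $k$
into its trace and its traceless part. The trace of a product of two or four
traceless $2\times2$ matrices is unchanged when their order is reversed. Such
terms are symmetric in $i$ and $j$ and drop out. What remains is
\begin{equation}
\sum f'^{\,ij}_{\alpha\beta}\,\zeta_i\zeta'_j\,\Tr(Mk_\alpha)\,\Tr k_\beta=0\,,
\qquad M={\rm Diag}\{1,-1\}\,.
\end{equation}
Eq.~(\ref{flav}) is preserved by $X\to XC$, $\Theta\to C^{-1}\Theta$. So $M$ may
be replaced by any of its conjugates, and by linearity by any traceless matrix.
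Hence $f'(z,n+n';\zeta,\zeta')=0$ for all $z\in{\cal Z}_A$. Since $n+n'$ and
${\cal Z}_A$ span ${\cal Z}_0$, each $n+n'$ is a null vector of
$f'(\cdot,\cdot;\zeta,\zeta')$. Outside the paired case this form vanishes, by
step (c). The relabelings of $\zeta\wedge\zeta'$ span $\wedge^2{\cal Z}_0$, and
so $f'=0$.

In the paired case, number the flavors so that $A_1=A_2\neq A_3=A_4$. The null
vector is $(1,1,-1,-1)$, so the relation has the form
\begin{equation}
\sum_{1\leq p<q\leq3}c_{pq}\,\Omega_{pq}=0\,,\qquad
\Omega_{pq}=\Imag\Tr(UH^pU'H^q)\,,
\end{equation}
with $U={\rm Diag}\{1,-1,0,0\}$ and $U'={\rm Diag}\{0,0,1,-1\}$. The level set is
invariant under ${\rm U}(2)\times{\rm U}(2)$. At the base point the relation
therefore holds for all traceless Hermitian $U$ and $U'$ in the respective
blocks. Now take the real symmetric $H$ whose only nonzero entries on or above
the diagonal are $H_{12}=H_{23}=1$ and $H_{34}=2$. It gives
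\begin{align}
\Omega_{12}&=U'_{33}\Imag U_{12}-2U_{11}\Imag U'_{34}\,,\qquad
\Omega_{13}=2\Imag(U_{12}U'_{34})\,,\nonumber\\
\Omega_{23}&=-10\,U'_{33}\Imag U_{12}+14\,U_{11}\Imag U'_{34}\,.
\end{align}
These three bilinear forms are independent, and so they are independent at a
generic base point. Hence $c_{pq}=0$. This completes the proof for $r\geq2$.

\medskip\noindent\emph{(g) Rank one.}
After a shift we may assume that only $A_e$ is nonzero. Here we work directly
with a generic Hermitian $H$. Let $U_0$ be the identity on the other $N-1$
flavors, and complete it with $U_1,\ldots,U_{N-2}$ to a basis of the diagonal
matrices on these flavors. After the index $e$ has been eliminated by unitarity,
a sum rule reads $\sum_{a<b}\Phi_{ab}(U_a,U_b)=0$, where
\begin{equation}
\Phi_{ab}(U,U')=\sum_{i,j}\left[\tilde f^{ij}_{ab}\Tr(U\tilde P_iU'\tilde P_j)
-f^{ij}_{ab}\Tr(UP_iU'P_j)\right].
\end{equation}
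Unitary rotations of these $N-1$ flavors preserve both spectra. We may thus
replace each $U_a$ by $CU_aC^{-1}$, first for unitary $C$ and then, by analytic
continuation, for any invertible $C$.

Let $x\neq0$ be a column and $y_1,\ldots,y_{N-2}$ independent rows, all without
an $e$ component, such that $y_ax=0$. Let $o=(1,\ldots,1)$, and define $W$ by
$oW=0$ and $oU_aW=y_a$ for $a\geq1$. As in step (b), we can arrange that
$C\to xo$ and $tC^{-1}\to W$. Then $tCU_aC^{-1}\to xy_a$ for $a\geq1$, while
$U_0$ is unchanged. The leading order is
$\sum_{1\leq a<b}\Phi_{ab}(xy_a,xy_b)=0$. By continuity this holds for dependent
$y_a$ too, so each term vanishes separately:
\begin{equation}\label{r1}
\sum_{i,j}\tilde f^{ij}_{ab}\,(y\tilde P_ix)(y'\tilde P_jx)
=\sum_{i,j}f^{ij}_{ab}\,(yP_ix)(y'P_jx)\qquad(1\leq a<b)\,,
\end{equation}
whenever $x_e=y_e=y'_e=0$ and $yx=y'x=0$.

Let $v_i$ and $\tilde v_i$ be the columns of $V$ and $\tilde V$, and choose
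$x=V_{el}v_k-V_{ek}v_l$. The vectors $(yP_ix)_i$ are then all proportional to
$\ee_k-\ee_l$, so the right-hand side vanishes. From
$\tilde v_i^\dagger v_k=A_e\tilde V^*_{ei}V_{ek}/(\tilde\lambda_i-\lambda_k)$ we
see that $\tilde v_i^\dagger x\neq0$ for every $i$. The vectors
$(y\tilde P_ix)_i$ therefore fill a hyperplane of ${\cal Z}_0$. Since $yA=0$ and
$Ax=0$, this hyperplane is given by
\begin{equation}
\sum_i(\tilde\lambda_i-\lambda_k)(\tilde\lambda_i-\lambda_l)\,y\tilde P_ix
=y(H-\lambda_k)(H-\lambda_l)x=0\,.
\end{equation}
An alternating form that vanishes on a hyperplane has its defining linear form
as a wedge factor. The choices $(k,l)=(0,1)$ and $(0,2)$ thus give
$\tilde f_{ab}\propto\tilde\lambda\wedge\tilde\lambda^2$ for $a\geq1$. Allowing
arbitrary $\tilde f_{0b}$, we have at most $\binom{N-2}2+(N-2)D={\cal N}$
dimensions for $\tilde f$.

Finally, suppose that $\tilde f=0$. Exchanging vacuum and matter in the last
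argument gives $f_{ab}=\kappa_{ab}\,\lambda\wedge\lambda^2$ for $a\geq1$. For
generic $H$ and $x$ the four vectors $\ee_e$, $x$, $Hx$ and $H^2x$ are
independent, so Eq.~(\ref{r1}) forces $\kappa_{ab}=0$. Only the terms with $a=0$
remain, and the same limit now gives $\Phi_{0b}(U_0,xy)=0$. This says that
$f_{0b}$ vanishes on the pair of vectors $\chi_i=(P_ix)_e$ and
$\chi'_i=(yP_i)_e$. They are arbitrary elements of ${\cal Z}_0$ subject to
$yx=\sum_i\chi_i\chi'_i/|V_{ei}|^2=0$. Evaluating $f_{0b}$ on a real basis that is
orthogonal in this scalar product gives $f_{0b}=0$. The theorem is proved.

\sect{5}
To summarize, we have found all sum rules that connect the Jarlskog invariants in
matter linearly with those in vacuum and involve no other mixing parameter. The
two families in Eq.~(\ref{new}) add $2(N-2)$ relations to the generalized Naumov
identities, and Eq.~(\ref{count}) gives the total for every non-universal
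diagonal potential. For four neutrinos, exactly seven combinations of the nine
invariants in matter are fixed in this way. We have also shown that the known
linear sum rules of neutrino masses are complete, and have identified the single
four-neutrino T asymmetry in the earth that retains the linear structure of the
three-flavor case.

The sum rules hold for all masses and mixing parameters with nondegenerate
spectra. Their completeness has been proved outside a set of vacuum Hamiltonians
of measure zero, so special mass textures may obey additional relations. The
corresponding problems for the CP-conserving quartets and for flavor-changing
potentials are not treated here.

\end{document}
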